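\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathop{\mathrm{Ric}}\nolimits}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}

\title{Prescribed Ricci curvature on homogeneous spaces with maximal isotropy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a maximal connected Lie subgroup of a compact connected Lie group $G$. A theorem of Pulemotov says that every nonzero positive-semidefinite invariant symmetric (0,2)-tensor field $T$ on $G/H$ is, up to a positive factor, the Ricci curvature of an invariant metric. We give a short proof of this theorem. It rests on a single passage to the limit in a linear identity and makes no use of the decomposition of the isotropy representation. We then observe that the same argument covers some $T$ of mixed signature.
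\end{abstract}

\section{Introduction and statement of the theorem}

The aim of this note is to give a simpler proof of the basic existence theorem for homogeneous metrics with prescribed Ricci curvature. We first recall the theorem and its known proofs and then explain how ours differs from them.

Given a symmetric (0,2)-tensor field $T$ on a manifold $M$, one would like to know whether $T$ is the Ricci curvature of a Riemannian metric. For nondegenerate $T$, the local question was settled by DeTurck~\cite{D81}. On a closed manifold, following Hamilton~\cite{H84} and DeTurck~\cite{D85}, one allows a constant $c>0$ as a second unknown and studies the equation
\begin{align}\label{PRC}
\Ric(g)=cT.
\end{align}
Pulemotov began the systematic study of~\eqref{PRC} on compact homogeneous spaces in~\cite{P16}. Later developments include~\cite{GP,LW,PZ} and an application to the Ricci iteration~\cite{PR}; see~\cite{BP21} for a survey.

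Throughout, $G$ is a compact connected Lie group, $H$ is a closed connected subgroup, and $M=G/H$. As in~\cite{P16}, the action of $G$ on $M$ is effective, and $n=\dim M\ge3$. The following is~\cite[Theorem~1.1]{P16}.

\begin{theorem}[Pulemotov]\label{thm_main}
Let $H$ be maximal among the connected Lie subgroups of $G$. Then, for every nonzero positive-semidefinite $G$-invariant symmetric (0,2)-tensor field $T$ on $M$, equation~\eqref{PRC} has a solution consisting of a $G$-invariant Riemannian metric $g$ and a constant $c>0$.
\end{theorem}

The proof in~\cite{P16} maximises the scalar curvature $S(g)$ under the constraint $\tr_gT=1$. To show that the maximum exists, it diagonalises each metric by a splitting of the isotropy representation into irreducible summands. It then invokes a lower bound of Wang and Ziller~\cite{WZ86} on the structure constants, uniform over all such splittings, and turns this bound into a decay estimate for $S$ by three inductive arguments. The sign of $c$ comes from Bochner's theorem. The simplest other proof we know is due to Pulemotov and Ziller~\cite[Section~3]{PZ}. They parametrise the inverses of diagonal metrics by a simplex and estimate $S$ near each stratum of its boundary. That argument assumes $T$ is positive-definite and the isotropy summands are pairwise inequivalent. To allow equivalent summands, one has to vary the splitting as well; see~\cite[Section~5]{PZ}.

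Our proof, given in Section~\ref{sec_proof}, treats all cases at once and needs no splittings, strata or inductions. Describe a metric by a linear map $P$ that carries a fixed basis to an orthonormal one, and rescale so that $P$ has norm~1. If $S\ge0$, then the bracket $P^{-1}[P\cdot,P\cdot]$ is bounded. Hence the image of any limit of such maps is closed under the bracket modulo the isotropy algebra. By maximality, the limit is invertible. This compactness yields a maximum of $S(g)/\tr_gT$, and the maximal value is the constant~$c$. The only curvature facts we quote are two textbook formulas, one for the scalar curvature of a homogeneous space and one for the first variation of scalar curvature.

Several of the ideas are borrowed. The variational principle is Pulemotov's~\cite[Lemma~2.1]{P16}. The quotient $S(g)/\tr_gT$ and the use of inverse metrics to gain compactness appear in~\cite{PZ}. The \emph{statement} of our compactness result, Lemma~\ref{lem_compact}, follows from~\cite[Theorem~(2.2)]{WZ86}. The principle that degenerating metrics detect intermediate subalgebras also goes back to~\cite{WZ86}; see~\cite{B04,Pe} for refinements. Trading a metric for the bracket $P^{-1}[P\cdot,P\cdot]$ is Lauret's moving-bracket approach; see~\cite[Section~2.2]{LW}. The fact that convergence of such brackets forces the image of the limiting map to be a subalgebra is classical in the theory of contractions~\cite{IW53,S61}, and Graev~\cite{Gr} has used contractions to compactify spaces of invariant metrics. Our contribution is to notice that this one fact replaces all the estimates in the earlier proofs. Unlike those estimates, it gives no rate at which $S$ tends to $-\infty$, but the theorem does not require one.

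Section~\ref{sec_mixed} records a by-product: the conclusion of Theorem~\ref{thm_main} holds on an open cone of tensor fields containing all the nonzero positive-semidefinite ones.

\section{Proof of the theorem}\label{sec_proof}

Write $\mathfrak g$ and $\mathfrak h$ for the Lie algebras of $G$ and $H$. Since subalgebras of $\mathfrak g$ correspond to connected Lie subgroups of $G$, the hypothesis on $H$, which is in force from now on, says that
\begin{align}\label{maximal}
\text{no subalgebra of $\mathfrak g$ lies strictly between $\mathfrak h$ and $\mathfrak g$.}
\end{align}
Fix an $\Ad(G)$-invariant scalar product $Q$ on $\mathfrak g$ with norm $|\cdot|$. Let $\mathfrak m=\mathfrak h^\perp$, let $X_{\mathfrak m}$ be the orthogonal projection of $X\in\mathfrak g$ to $\mathfrak m$, and let $e_1,\ldots,e_n$ be a $Q$-orthonormal basis of~$\mathfrak m$. We identify $G$-invariant tensor fields on $M$ with $\Ad(H)$-invariant tensors on~$\mathfrak m$.

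The set $\mathcal M$ of invariant metrics is open in the finite-dimensional space $\mathcal T$ of invariant symmetric (0,2)-tensor fields. It contains the restriction of $Q$ to $\mathfrak m$, which we also denote by~$Q$. For $T\in\mathcal T$, the scalar curvature $S(g)$ and the trace $\tr_gT$ are constant on $M$ and depend smoothly on $g\in\mathcal M$. Both are divided by $\lambda$ when $g$ is multiplied by $\lambda>0$. The first lemma is the variational principle of~\cite{P16} in the form we need.

\begin{lemma}\label{lem_var}
Let $T\in\mathcal T$ and $c\in\mathbb R$. If $g$ is a critical point of the function $g\mapsto S(g)-c\tr_gT$ on $\mathcal M$, then $\Ric(g)=cT$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~1.174]{Besse}, the derivative of the scalar curvature in the direction $h$ is
\begin{align*}
\Delta(\tr_gh)+\delta\delta h-\langle\Ric(g),h\rangle_g,
\end{align*}
where $\delta$ is the divergence. For $h\in\mathcal T$, the first two terms are invariant functions, hence constants. They integrate to zero over the closed manifold $M$, so they vanish. The derivative of $\tr_gT$ in the direction $h$ is $-\langle T,h\rangle_g$. Thus $\langle\Ric(g)-cT,h\rangle_g=0$ for all $h\in\mathcal T$. Take $h=\Ric(g)-cT$.
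\end{proof}

Every $g\in\mathcal M$ can be written as
\begin{align}\label{g_P}
g(X,Y)=Q(P^{-1}X,P^{-1}Y),\qquad X,Y\in\mathfrak m,
\end{align}
for an invertible linear map $P:\mathfrak m\to\mathfrak m$ commuting with $\Ad(H)$. Indeed, if $g=Q(A\cdot,\cdot)$, take $P=A^{-1/2}$. Conversely, every such $P$ defines a metric in~$\mathcal M$. The vectors $Pe_i$ form a $g$-orthonormal basis. Since $G$ is unimodular, the scalar curvature formula~\cite[Corollary~7.39]{Besse} in this basis reads
\begin{align}\label{scal}
S(g)=-\frac12\sum_{i}B(Pe_i,Pe_i)-\frac14\sum_{i,j}\big|P^{-1}[Pe_i,Pe_j]_{\mathfrak m}\big|^2,
\end{align}
where $B$ is the Killing form of~$\mathfrak g$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem_compact}
The set $\mathcal K=\{g\in\mathcal M\mid S(g)\ge0,\ \tr_gQ=1\}$ is compact.
\end{lemma}

\begin{proof}
Take a sequence $(g_k)$ in $\mathcal K$, and let $P_k$ correspond to $g_k$ as in~\eqref{g_P}. The sequence $(P_k)$ is bounded because $\sum_i|P_ke_i|^2=\tr_{g_k}Q=1$. By~\eqref{scal} and the inequality $S(g_k)\ge0$, the vectors
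\begin{align*}
Y_{ij}^k=P_k^{-1}[P_ke_i,P_ke_j]_{\mathfrak m}
\end{align*}
satisfy $\sum_{i,j}|Y_{ij}^k|^2\le-2\sum_iB(P_ke_i,P_ke_i)$, so they are bounded too. After passing to a subsequence, $P_k\to P$ and $Y_{ij}^k\to Y_{ij}$ for all $i,j$. The map $P$ is nonzero and commutes with $\Ad(H)$. Letting $k\to\infty$ in the identity $[P_ke_i,P_ke_j]_{\mathfrak m}=P_kY_{ij}^k$ gives
\begin{align*}
[Pe_i,Pe_j]_{\mathfrak m}=PY_{ij}.
\end{align*}
Hence $[P\mathfrak m,P\mathfrak m]\subset\mathfrak h\oplus P\mathfrak m$. Also, $[\mathfrak h,P\mathfrak m]\subset P\mathfrak m$, as $P\mathfrak m$ is $\Ad(H)$-invariant. So $\mathfrak h\oplus P\mathfrak m$ is a subalgebra strictly larger than $\mathfrak h$, and~\eqref{maximal} forces $P\mathfrak m=\mathfrak m$. Thus $P$ is invertible, and $g_k$ converges to the metric that $P$ defines by~\eqref{g_P}. This metric lies in $\mathcal K$ by continuity.
\end{proof}

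The sign of $c$ will come from the following standard fact.

\begin{lemma}\label{lem_pos}
The metric $Q$ has positive scalar curvature.
\end{lemma}

\begin{proof}
The operator $\ad e_i$ is skew-symmetric on $\mathfrak g$. Therefore, with $\|\cdot\|$ the Hilbert--Schmidt norm, $-B(e_i,e_i)=\|\ad e_i\|^2\ge\sum_j|[e_i,e_j]_{\mathfrak m}|^2$. Formula~\eqref{scal} with $P$ the identity gives $S(Q)\ge\frac14\sum_i\|\ad e_i\|^2$. Finally, $\ad e_1\ne0$, for otherwise $\mathfrak h\oplus\mathbb Re_1$ would violate~\eqref{maximal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Since $T$ is positive-semidefinite and nonzero, $\tr_gT>0$ for every $g\in\mathcal M$. Hence
\begin{align*}
F(g)=\frac{S(g)}{\tr_gT}
\end{align*}
is a continuous scale-invariant function on $\{g\in\mathcal M\mid S(g)\ge0\}$. Each metric in this set has a multiple in $\mathcal K$. By Lemma~\ref{lem_compact}, $F$ attains its maximum $c$ at some metric $g_0$. By Lemma~\ref{lem_pos}, $c\ge F(Q)>0$, and so $S(g_0)>0$. On the open set $\{g\in\mathcal M\mid S(g)>0\}$, we have
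\begin{align*}
S(g)-c\tr_gT\le0,
\end{align*}
with equality at $g_0$. Thus $g_0$ is a critical point of the left-hand side, and Lemma~\ref{lem_var} gives $\Ric(g_0)=cT$.
\end{proof}

\begin{remark}
Scaled so that $\tr_{g_0}T=1$, the metric $g_0$ maximises $S$ among all invariant metrics satisfying this constraint. We therefore recover the variational description of the solution found in~\cite{P16} as well.
\end{remark}

\begin{remark}
Condition~\eqref{maximal}, and with it the theorem, still holds if $H$ is only assumed maximal among the \emph{closed} connected subgroups. To see this, let $G'$ be the commutator subgroup of~$G$. The closed connected subgroup $HG'$ equals $H$ or $G$. In the first case, $G/H$ is a torus of dimension $n>1$, and the preimage of a circle subgroup contradicts maximality. Hence $\mathfrak h+[\mathfrak g,\mathfrak g]=\mathfrak g$. Now let $\mathfrak k$ be a subalgebra strictly containing $\mathfrak h$. Its connected subgroup $K$ is dense in $G$, so $\mathfrak k$ is an ideal. Then $K$ acts trivially on $\mathfrak g/\mathfrak k$, and by density so does~$G$. This means $[\mathfrak g,\mathfrak g]\subset\mathfrak k$, whence $\mathfrak k=\mathfrak g$.
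\end{remark}

\section{What if $T$ has mixed signature?}\label{sec_mixed}

The estimates in~\cite{P16} depend on the semidefiniteness of $T$; see~\cite[Remark~2.5]{P16} and~\cite[Section~3.2]{BP21}. The argument above needs less. Keep the maximality assumption on $H$, and let $\mathcal C$ be the set of $T\in\mathcal T$ such that $\tr_gT>0$ for every invariant metric $g$ with $S(g)\ge0$.

\begin{proposition}\label{prop_mixed}
For every $T\in\mathcal C$, there are $g\in\mathcal M$ and $c>0$ satisfying~\eqref{PRC}. The set $\mathcal C$ is an open convex cone containing all the nonzero positive-semidefinite elements of~$\mathcal T$. If the isotropy representation of $M$ is reducible, then $\mathcal C$ also contains tensor fields of mixed signature.
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{thm_main} uses the positivity of $\tr_gT$ only when $S(g)\ge0$, so it applies word for word to $T\in\mathcal C$. It is clear that $\mathcal C$ is a convex cone containing the nonzero positive-semidefinite tensor fields. By scaling, $T\in\mathcal C$ if and only if $\tr_gT>0$ for all $g\in\mathcal K$. This is an open condition on $T$ because $\mathcal K$ is compact.

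Finally, suppose $\mathfrak m$ is the $Q$-orthogonal sum of nonzero $\Ad(H)$-invariant subspaces $\mathfrak m_1$ and $\mathfrak m_2$. Put $T_\epsilon=Q|_{\mathfrak m_1}\oplus(-\epsilon Q|_{\mathfrak m_2})$. Then $T_0\in\mathcal C$, and hence $T_\epsilon\in\mathcal C$ for all small $\epsilon>0$.
\end{proof}

\end{document}
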